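# A short proof of the superposition principle for locally normal metric 1-currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Renzi and Vitillaro proved that every locally normal metric 1-current is a superposition of curves without cancellation. Their proof reduces the statement to the finite-mass theorem of Paolini and Stepanov. We give a short direct proof that uses no earlier decomposition theorem. We attach half-lines to the boundary to obtain a cycle, represent the cycle by a shift-invariant measure on paths, and read off the curves from a fundamental domain of the shift.

## 1. The theorem

Let $(E,d)$ be a complete metric space. Call a positive Borel measure *admissible* if it is finite on bounded sets and concentrated on a $\sigma$-compact set. Let $\mathrm{Lip}_{bs}$ denote the Lipschitz functions with bounded support.

As in [LW, ARV], a *current* is a bilinear form $T(f\,d\pi)$ on $\mathrm{Lip}_{bs}(E)\times\mathrm{Lip}(E)$ with these properties:

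- it is continuous in $\pi$ along pointwise convergent sequences with bounded Lipschitz constants;
- it vanishes when $\pi=0$ on $\operatorname{supp}f$;
- $|T(f\,d\pi)|\le \mathrm{Lip}(\pi)\int|f|\,d\mu$ for some admissible $\mu$.

The least such $\mu$ is the mass $\|T\|$. The boundary is $\partial T(f)=T(g\,df)$, where $g=1$ on $\operatorname{supp}f$. The current is *locally normal* if $\partial T=b-a$ for mutually singular admissible measures $a,b$, and then $\|\partial T\|=a+b$.

A *cycle of $T$* is a current $C$ with $\partial C=0$ and $\|T\|=\|C\|+\|T-C\|$. We call $T$ *acyclic* if its only cycle is $0$.

Let $\Gamma(E)$ be the set of locally Lipschitz curves $\beta$, defined on open intervals and having finite length in each bounded open set, up to increasing reparametrization. Each defines a current
$$T_\beta(f\,d\pi)=\int f(\beta)\,(\pi\circ\beta)'\,dt .$$
The topology of $\Gamma(E)$ is the coarsest one making all the maps $\beta\mapsto T_\beta(f\,d\pi)$ continuous.

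**Theorem 1** ([ARV, Theorem 1.4]). *Let $T$ be a locally normal current on $E$.*

**(i)** *There is a positive Borel measure $\eta$ on $\Gamma(E)$ such that*
$$T=\int T_\beta\,d\eta(\beta),\qquad \|T\|=\int\|T_\beta\|\,d\eta(\beta).$$

**(ii)** *$T=A+C$, where $C$ is a cycle of $T$ and $A$ is acyclic.*

**(iii)** *There is a measure $\eta_A$ representing $A$ as in* (i) *such that $\eta_A$-almost every curve is injective and*
$$\|\partial T\|=\|\partial A\|=\int\|\partial T_\beta\|\,d\eta_A(\beta).$$

The topology does not separate curves with the same current, so the injective curves need not form a Borel set. We prove injectivity in the following strong sense: $\eta_A$ is the image of a measure under a Borel map all of whose values are injective curves.

## 2. Previous work and what is new

For currents with finite mass and finite boundary mass, the theorem is due to Smirnov [S] in $\mathbb R^n$; see [RW] for a streamlined account. Paolini and Stepanov [PS1, PS2] extended it to metric spaces through polyhedral approximation. The later papers [AB, BCTVW] represent finite-mass currents with arbitrary boundary by curve fragments or discontinuous curves.

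To my knowledge, the only previous proof of Theorem 1 is that of [ARV]. It assumes the Paolini–Stepanov theorem and proceeds in four stages:

1. It reduces to finite boundary mass, using slicing and the compactness theorem for currents.
2. It embeds the space in $\ell^\infty$, changes the metric conformally, and compares distances, lengths and masses.
3. It shows that the completion adds a single point, and bounds the boundary created there.
4. It cuts the curves at that point and proves that this multivalued operation is measurable.

**What is new here is the proof.** It needs neither these reductions nor the Paolini–Stepanov theorem. Beyond basic real analysis and measure theory, it uses Liouville's theorem on smooth flows, Prokhorov's theorem and Ekeland's variational principle.

The main idea is to use infinite mass instead of removing it. Attaching *infinite* half-lines to $\partial T$ produces a cycle whose paths enter and leave $E$ at most once. The entrance or exit time then gives a fundamental domain for the time shift. This yields all the source-to-sink curves at once, including those that come from or go to infinity. There is no gluing and no iteration.

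Several ingredients are borrowed:

- Mollification combined with Liouville's theorem is Smirnov's method, as is the use of an extra dimension. He attaches bounded segments and reaches the boundary identity by an infinite iteration [S, RW].
- Distance functions are used as coordinates in $\mathbb R^{\mathbb N}$ in [AT, §7]. It is suggested in [ST] that Smirnov's argument should adapt to metric currents.
- Measures on bi-infinite paths appear for finite-mass cycles in [PS2, §4], as a consequence of the decomposition theorem.
- Fundamental domains are a classical device in ergodic theory, and removing loops is the usual route to injectivity.

## 3. Preliminaries

By density in $L^1(\|S\|)$, a current $S$ extends to bounded Borel $f$ with bounded support. The extension keeps the mass bound and the continuity in $\pi$. From now on we allow such $f$.

For $U$ open, $\|S\|(U)$ is the supremum of the finite sums $\sum_i S(f_i\,d\pi_i)$ with $f_i\in\mathrm{Lip}_{bs}$, $\sum|f_i|\le 1_U$ and $\mathrm{Lip}(\pi_i)\le1$ [AK, LW]. The analogous formula holds for $\|\partial S\|(U)$. So the mass integrands in Theorem 1 are lower semicontinuous in $\beta$ when evaluated on open sets, and Borel in $\beta$ when evaluated on Borel sets.

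**Lemma 2.** *Let $S$ be a current.*

**(a)** $|S(f\,d\pi)|\le \mathrm{Lip}(\pi|_{\{f\ne0\}})\int|f|\,d\|S\|$.

**(b)** *If $q=(q_1,\dots,q_n)$ has 1-Lipschitz components and $\phi\in C_c^\infty(\mathbb R^n)$, then*
$$S(f\,d(\phi\circ q))=\sum_k S\big(f\,(\partial_k\phi\circ q)\,dq_k\big).$$

**(c)** *Let $(y_k)$ be dense in a closed set $F$ carrying $\|S\|$, and let $p_k=d(\cdot,y_k)$. If $S(f\,dp_k)=0$ for all $f$ and $k$, then $S=0$.*

*Proof.* (a) After subtracting a McShane extension of $\pi|_{\{f\neq0\}}$, we may assume $\pi=0$ on $\{f\ne0\}$. The function $\pi_j=(\pi-1/j)^+-(-\pi-1/j)^+$ vanishes on the support of $\chi_j=(1-j|\pi|)^+$. So $S(g\chi_j\,d\pi_j)=0$ for $g\in\mathrm{Lip}_{bs}$, and by density for $g=f$. Since $f\chi_j=f$, letting $j\to\infty$ gives $S(f\,d\pi)=0$.

(b) Partition $\mathbb R^n$ into equal cubes $Q$, so small that $\sum_k|\partial_k\phi-c_{Q,k}|\le\varepsilon$ on $Q$ for some constants $c_{Q,k}$. Then $\phi\circ q-\sum_kc_{Q,k}q_k$ is $\varepsilon$-Lipschitz on $q^{-1}(Q)$. Apply (a) to the finitely many nonzero functions $f1_{q^{-1}(Q)}$ and sum. The two sides of (b) differ by at most $2\varepsilon\int|f|\,d\|S\|$.

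(c) Let $\pi$ be 1-Lipschitz and put $\pi_n=\min_{k\le n}(\pi(y_k)+p_k)$. The space splits into $n$ Borel sets, with $\pi_n-p_k$ constant on the $k$-th. So $S(f\,d\pi_n)=0$ by (a). The $\pi_n$ decrease to a function $\tilde\pi\ge\pi$ that equals $\pi$ on $F$. By (a) and continuity, $S(f\,d\pi)=S(f1_F\,d\tilde\pi)=0$. ∎

**Paths.** For a 1-Lipschitz curve $\beta$, let $\lambda_\beta(B)$ be the time it spends in $B$. Clearly $\|T_\beta\|\le\lambda_\beta$. Suppose that $\int\lambda_\beta$ is admissible for some measurable family of such curves. Then $\int T_\beta$ is a current by dominated convergence, and
$$\Big\|\int T_\beta\Big\|\le\int\lambda_\beta. \tag{1}$$

For $F$ complete and separable, let $\Omega(F)$ be the Polish space of 1-Lipschitz paths $\gamma:\mathbb R\to F$, with locally uniform convergence. Put $e_t(\gamma)=\gamma(t)$ and $\theta_s\gamma=\gamma(\cdot+s)$. The maps $e_t$ generate the Borel sets of $\Omega(F)$. A measure is *stationary* if it is invariant under every $\theta_s$.

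If $f$ is bounded and continuous and $J$ is a bounded interval, then
$$\gamma\mapsto\int_J f(\gamma)\,(\pi\circ\gamma)'\,dt\quad\text{is continuous.} \tag{2}$$
Indeed, along a convergent sequence of paths, the first factor converges in $L^1(J)$ and the second converges weakly\* in $L^\infty(J)$. The same argument applies on $\Omega(\mathbb R)^{\mathbb N}$ when $\pi$ is a coordinate of $\mathbb R^{\mathbb N}$. Both of these products carry the product topology.

## 4. Cycles are stationary measures

**Proposition 3.** *Let $C$ be a current on a complete metric space with $\partial C=0$. Let $m\ge\|C\|$ be admissible, with support $F$. Then there is a stationary Borel measure $P$ on $\Omega(F)$ such that*
$$(e_0)_\#P=m,\qquad C=\int T_{\gamma|(0,1)}\,dP(\gamma).$$

In particular, $P$ is $\sigma$-finite and $m=\int\lambda_{\gamma|(0,1)}\,dP$.

*Proof.* Assume $m\neq0$. The set $F$ is separable and carries $m$. Choose $(y_k)_{k\ge1}$ dense in $F$, and put
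$$p_k=d(\cdot,y_k),\qquad p^n=(p_1,\dots,p_n),\qquad p=(p_k)_{k\ge1}.$$
By the mass bound, $C(f\,dp_k)=\int fv_k\,dm$ for Borel functions $v_k$ with $|v_k|\le1$. We regard $\mathbb R^n$ as a subset of $\mathbb R^{\mathbb N}$ by appending zeros.

*Step 1: smooth flows.* Let $\rho_n$ be a smooth probability density supported in $[-1/n,1/n]^n$. Let $g_n>0$ be smooth on $\mathbb R^n$ with integral $1/n$. For $z\in\mathbb R^n$ and $k\le n$, set
$$M_n(z)=g_n(z)+\int\rho_n(z-p^n)\,dm,\qquad V_{n,k}(z)=\int\rho_n(z-p^n)\,v_k\,dm .$$
These functions are finite and smooth, because preimages of bounded sets under $p^n$ are bounded. Lemma 2(b), with $\phi=\rho_n(z-\cdot)$, gives
$$\operatorname{div}V_n(z)=-\partial C(\phi\circ p^n)=0 .$$

The smooth vector field $V_n/M_n$ has components bounded by $1$, so its flow exists for all times. By Liouville's theorem, the flow preserves $M_n\,dz$.

Let $P_n$ be the image of $M_n\,dz$ under the map sending $z$ to its flow line. It is a stationary measure on $\Omega(\mathbb R)^{\mathbb N}$. For $k\le n$ and $f\in L^1(M_n\,dz)$,
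$$(e_0)_\#P_n=M_n\,dz,\qquad \iint_0^1f(\gamma)\,\gamma_k'\,dt\,dP_n=\int fV_{n,k}\,dz. \tag{3}$$

*Step 2: the limit.* Choose a continuous nonincreasing $w:\mathbb R\to(0,1]$ with $\int w(p_1-1)\,dm<\infty$. Whenever $\xi_n\in\operatorname{supp}\rho_n$, we have $p^n(y)+\xi_n\to p(y)$ in $\mathbb R^{\mathbb N}$. Dominated convergence therefore gives
$$\int fM_n\,dz\to\int f\circ p\,dm,\qquad \int fV_{n,k}\,dz\to\int (f\circ p)\,v_k\,dm \tag{4}$$
for every continuous $f$ on $\mathbb R^{\mathbb N}$ with $f(z)/w(z_1)$ bounded.

Consider the finite measures $w(\gamma_1(0))P_n$. By (3) and (4), their images under $e_0$ converge weakly, so these images are bounded and uniformly tight. Preimages of compact sets under $e_0$ are compact, by the Arzelà–Ascoli and Tychonoff theorems. By Prokhorov's theorem, a subsequence of $w(\gamma_1(0))P_n$ converges weakly. Write its limit as $w(\gamma_1(0))P$.

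Along this subsequence, $\int\Phi\,dP_n\to\int\Phi\,dP$ for every bounded continuous $\Phi$ that vanishes when $\gamma_1(0)$ is large. This class of functions is shift invariant and determines $P$, so $P$ is stationary. By (2), (3) and (4),
$$(e_0)_\#P=p_\#m,\qquad \iint_0^1f(\gamma)\,\gamma_k'\,dt\,dP=C\big((f\circ p)\,dp_k\big) \tag{5}$$
for bounded continuous $f$ vanishing for large $z_1$. On each set $\{z_1<R\}$, both sides of the second identity integrate $f$ against a finite signed measure. So the identity extends to bounded Borel $f$ vanishing for large $z_1$.

*Step 3: back to $F$.* For $y,y'\in F$ we have $\sup_k|p_k(y)-p_k(y')|=d(y,y')$. Since $F$ is complete, $p(F)$ is closed for the sup distance. It is also Borel, being the zero set of
$$z\mapsto\inf_l\sup_k|z_k-p_k(y_l)|.$$

By (5) and stationarity, almost every path lies in $p(F)$ at all rational times. Paths are 1-Lipschitz for the sup distance, so almost every path lies in $p(F)$ at all times.

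The inverse $p^{-1}:p(F)\to F$ is Borel, because the balls $\{p_k<r\}$ with $r$ rational form a countable base of $F$. We use it to transfer $P$ to $\Omega(F)$, where $(e_0)_\#P=m$.

By (1), $C'=\int T_{\gamma|(0,1)}\,dP$ is a current with $\|C'\|\le m$. By (5), $(C-C')(f\,dp_k)=0$ for all $f$ and $k$. Lemma 2(c) gives $C=C'$. ∎

## 5. Proof of (i)

**Step 1: attach half-lines.** Write $\partial T=b-a$ as in §1. Give $E\times\mathbb R$ the distance $d(x,x')+|h-h'|$. Writing $f_0=f(\cdot,0)$, define
$$\hat T(f\,d\pi)=T(f_0\,d\pi_0)+\int_E\int_{-\infty}^0f\,\partial_h\pi\,dh\,da+\int_E\int_0^\infty f\,\partial_h\pi\,dh\,db .$$
By (1), this is a current whose mass is at most the admissible measure
$$m=\|T\|\otimes\delta_0+a\otimes\mathcal L^1|_{(-\infty,0)}+b\otimes\mathcal L^1|_{(0,\infty)} .$$
Moreover,
$$\partial\hat T(f)=\partial T(f_0)+\int f_0\,da-\int f_0\,db=0.$$
Let $P$ be the measure given by Proposition 3 for $\hat T$ and $m$. Write its paths as $\gamma(t)=(x(t),h(t))$.

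**Step 2: the shape of the paths.** Let $f$ be the indicator of a bounded Borel subset of $\{h\neq0\}$. Then
$$\iint_0^1f(\gamma)\,h'\,dt\,dP=\hat T(f\,dh)=\int f\,dm=\iint_0^1f(\gamma)\,dt\,dP .$$
Since $h'\le1$ and $P$ is stationary, almost every path satisfies $h'=1$ a.e. on $\{t:h(t)\ne0\}$. Discard the other paths, which form a shift-invariant Borel null set.

Now $h$ is affine with slope $1$ on each component of $\{h\ne0\}$. Such a component can be neither bounded nor all of $\mathbb R$. So $\{h=0\}$ is a nonempty closed interval, with ends $-\infty\le\sigma\le\tau\le\infty$.

Outside this interval the height uses all the available speed, so $x$ is constant on each side:
$$\gamma(t)=(x(\sigma),\,t-\sigma)\ \text{ for }t<\sigma,\qquad \gamma(t)=(x(\tau),\,t-\tau)\ \text{ for }t>\tau. \tag{6}$$
The times $\sigma,\tau$ are Borel functions of $\gamma$, since $\{\sigma>t\}=\{h(t)<0\}$ and $\{\tau<t\}=\{h(t)>0\}$.

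**Step 3: a fundamental domain.** Let $\Omega_0$ be the set of paths with $h\equiv0$. For every other path, put $r=\sigma$ if $\sigma$ is finite, and $r=\tau$ otherwise. Then $r$ is finite and $r(\theta_s\gamma)=r(\gamma)-s$. Hence the integer shifts of
$$D=\{\gamma\notin\Omega_0:\ 0\le r(\gamma)<1\}$$
partition the complement of $\Omega_0$. By stationarity, for nonnegative or integrable $G$,
$$\int G\,dP=\int_{\Omega_0}G\,dP+\int_D\sum_{j\in\mathbb Z}G(\theta_j\gamma)\,dP .$$
The identities of Proposition 3 thus become
$$m=\int_{\Omega_0}\lambda_{\gamma|(0,1)}\,dP+\int_D\lambda_\gamma\,dP,\qquad
\hat T=\int_{\Omega_0}T_{\gamma|(0,1)}\,dP+\int_DT_\gamma\,dP. \tag{7}$$

Put $W=\Omega_0\cup D$. Let $J_\gamma=(0,1)$ on $\Omega_0$ and $J_\gamma=(\sigma,\tau)$ on $D$. Our curves are
$$\beta_\gamma=x|_{J_\gamma},\qquad\gamma\in W.$$
Evaluate the first identity of (7) on $B\times\{0\}$, and the second on the pair $\big(f(x)1_{\{h=0\}},\,\pi(x)\big)$. This gives
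$$\|T\|=\int_W\lambda_{\beta_\gamma}\,dP,\qquad T=\int_WT_{\beta_\gamma}\,dP. \tag{8}$$
Evaluate the first identity of (7) on $B\times(-1,0)$ and on $B\times(0,1)$. By (6),
$$\begin{aligned}a(B)&=P\{\gamma\in D:\ \sigma>-\infty,\ x(\sigma)\in B\},\\ b(B)&=P\{\gamma\in D:\ \tau<\infty,\ x(\tau)\in B\}.\end{aligned} \tag{9}$$

After removing a Borel null set from $D$, every $\gamma\in D$ has two further properties.

- By (7), $\lambda_\gamma$ is finite on bounded sets. Being 1-Lipschitz, $\gamma(t)$ therefore leaves every bounded set as $|t|\to\infty$.
- By (9) and $a\perp b$, we have $x(\sigma)\ne x(\tau)$ when both times are finite. In particular $\sigma<\tau$.

So $\beta_\gamma\in\Gamma(E)$ for every $\gamma\in W$. For $\gamma\in D$, the fundamental theorem of calculus gives $\partial T_{\beta_\gamma}=\delta_{x(\tau)}-\delta_{x(\sigma)}$, where a term is omitted if its time is infinite. The two terms never cancel, so (9) yields
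$$\partial T=\int_D\partial T_{\beta_\gamma}\,dP,\qquad \|\partial T\|=\int_D\|\partial T_{\beta_\gamma}\|\,dP. \tag{10}$$

**Step 4: the measure $\eta$.** We check that $\gamma\mapsto\beta_\gamma$ is Borel. On $\Omega_0$ it is continuous by (2). For $R,N\in\mathbb N$, let $B_R$ be the open ball of radius $R$ about a fixed point of $E\times\mathbb R$, and put
$$D_{R,N}=\{\gamma\in D:\ \gamma(t)\notin B_R\text{ whenever }|t|\ge N\}.$$
These sets are closed in $D$, and for each $R$ they cover $D$. If $\operatorname{supp}f\times\{0\}\subset B_R$, then on $D_{R,N}$ we have, by (6),
$$T_{\beta_\gamma}(f\,d\pi)=\int_{-N}^Nf(x)\,(\pi\circ x)'\,dt .$$
For $f\in\mathrm{Lip}_{bs}$, this is continuous in $\gamma$ by (2).

Thus $\gamma\mapsto\beta_\gamma$ becomes continuous once the countably many sets $\Omega_0$ and $D_{R,N}$ are declared open in $W$. The refined topology has a countable base of Borel sets, so its open sets are Borel. Hence the map is Borel.

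Let $\eta$ be the image of $P|_W$ under this map. By (8), $T=\int T_\beta\,d\eta$. By the minimality of the mass and (8) again,
$$\|T\|\le\int\|T_\beta\|\,d\eta\le\int_W\lambda_{\beta_\gamma}\,dP=\|T\| .$$
This proves (i). ∎

## 6. Proof of (ii) and (iii)

**Proof of (ii).** We use Ekeland's principle in the following standard form ([E]; [AE, Ch. 5]). If $\Phi\ge0$ is continuous on a complete metric space $(Z,\varrho)$ and $z_0\in Z$, then there is $z\in Z$ with
$$\Phi(z)+\varrho(z,z_0)\le\Phi(z_0),\qquad \Phi(z')+\varrho(z',z)>\Phi(z)\quad\text{for all }z'\ne z.$$

Choose a continuous $u>0$ on $E$ that is bounded away from zero on bounded sets and satisfies $\int u\,d\|T\|<\infty$. Put $|S|=\int u\,d\|S\|$. Let $Z$ be the normed space of currents with $\partial S=0$ and $|S|<\infty$.

This space is complete. Indeed, if $\sum|S_j|<\infty$, then $\sum\|S_j\|$ is admissible. By dominated convergence, $\sum S_j$ defines an element of $Z$, and the series converges to it in norm.

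Apply the principle with $\Phi(S)=|T-S|$ and $z_0=0$. We obtain $C\in Z$ such that $A=T-C$ satisfies
$$|A|+|C|\le|T|,\qquad |A-S|+|S|>|A|\quad\text{for all }S\in Z\setminus\{0\}.$$
Since $\|A\|+\|C\|\ge\|T\|$ and $u>0$, the first inequality says that $C$ is a cycle of $T$. Every cycle of $A$ belongs to $Z$, so the second says that $A$ is acyclic. ∎

**Proof of (iii).** Since $\partial A=\partial T$, the current $A$ is locally normal. We may therefore assume $T=A$ and use the construction of §5.

*Claim.* Let $J'_\gamma\subset J_\gamma$ be possibly empty open intervals whose ends are Borel functions of $\gamma$. Put $S=\int_WT_{x|J'_\gamma}\,dP$. If $\partial S=0$, then $J'_\gamma$ is empty for almost every $\gamma$.

To prove this, let $\lambda'=\int_W\lambda_{x|J'_\gamma}\,dP$. By (1) and (8),
$$\|S\|\le\lambda',\qquad\|T-S\|\le\|T\|-\lambda'$$
on bounded sets. Since $\|T\|\le\|S\|+\|T-S\|$, both are equalities. So $S$ is a cycle of $T$, and acyclicity gives $\lambda'=\|S\|=0$. This proves the claim.

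*The boundary identity.* Take $J'_\gamma=J_\gamma$ on $\Omega_0$ and $J'_\gamma=\emptyset$ on $D$. By (8) and (10), $\partial S=0$. The claim gives $P(\Omega_0)=0$, so we may take $W=D$. The second identity in (10) is then the required one.

*Injectivity.* For $n\ge1$, consider the closed subset
$$K_n=\{(\gamma,s,t):\ t-s\ge1/n,\ \gamma(s)=\gamma(t)\}$$
of $D\times[-n,n]^2$. By compactness of the square, its projection $L_n$ is closed in $D$.

For $\gamma\in L_n$, choose the least possible $s$, and then the least possible $t$, with $(\gamma,s,t)\in K_n$. Each minimum is lower semicontinuous in the preceding variables, so $s$ and $t$ are Borel functions of $\gamma$. Since $h(s)=h(t)$, (6) gives $(s,t)\subset J_\gamma$.

Take $J'_\gamma=(s,t)$ on $L_n$ and $J'_\gamma=\emptyset$ elsewhere. Each selected piece is a closed loop, so $\partial S=0$. The claim gives $P(L_n)=0$. After removing $\bigcup_nL_n$ from $D$, every $\beta_\gamma$ is injective. This completes the proof of Theorem 1. ∎

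**Remark.** The proof also gives the following facts.

- By (8) and Step 4 of §5, almost every $\beta_\gamma$ lies in $\operatorname{supp}\|T\|$ and satisfies $\|T_{\beta_\gamma}\|=\lambda_{\beta_\gamma}$.
- By (9), the finite initial and final points of the curves of $\eta_A$ are distributed as $(\partial T)^-$ and $(\partial T)^+$.
- If $T$ and $\partial T$ have finite mass, then (8) and (9) show that almost every $\beta_\gamma$ has finite length and that $\eta(\Gamma(E))\le\|T\|(E)+\|\partial T\|(E)$. This recovers the Paolini–Stepanov decomposition into curves of finite length.
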